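# Sharp Decay and Persistent Oscillations of Neutral Plasmas on the Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large time behavior of neutral, multispecies solutions of the one-dimensional Vlasov-Poisson system for nearly neutral data that are analytic in one variable. The data may be large, and they include smooth distributions of compact support. The number densities decay like $t^{-1}$, the electric field like $t^{-3/4}$, and the charge density like $t^{-5/4}$. The last two rates are attained on a dense subset of these data. They come from a plasma oscillation that is never damped and never breaks, and the distributions scatter only after this oscillation is removed. The proof uses the phase of the oscillation as the time variable.

## 1. Introduction

Consider a collisionless plasma on the line with $N\ge2$ species. A particle of species $\alpha$ has charge $e_\alpha\neq0$ and mass $m_\alpha>0$, and both signs of charge occur. With $q_\alpha=e_\alpha/m_\alpha$, the distributions $f^\alpha(t,x,v)\ge0$ obey
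$$
\partial_tf^\alpha+v\,\partial_xf^\alpha+q_\alpha E\,\partial_vf^\alpha=0,\qquad E(t,x)=\int_{-\infty}^x\rho(t,x')\,dx',\tag{VP}
$$
where
$$
\rho^\alpha=\int f^\alpha\,dv,\qquad \rho=\sum_\alpha e_\alpha\rho^\alpha .
$$
We always assume global neutrality, $\int\rho\,dx=0$.

In three dimensions, small solutions disperse at the rate of free transport [2] and undergo modified scattering [11, 15]. Neutrality can improve the decay to any polynomial order [12]. On the line, the Coulomb force does not weaken with distance, so it is not a perturbation of free transport even for small data. Precise asymptotics are known for a single species [3, 16], for a repulsive external potential [9], and for the screened interaction with small Gevrey data [18] (see also [10]). Landau damping on expanding tori is studied in [5].

For the neutral problem on the line, Glassey, Pankavich and Schaeffer [6, 7] proved that the field tends to zero and left the rate open. We find the sharp rate, together with the asymptotic profile, for nearly neutral analytic data.

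### 1.1. Notation and Approach

Suppose that $\rho^\alpha(t,ty)\approx t^{-1}F^\alpha_\infty(y)$, and put $\omega^2=\sum_\alpha e_\alpha q_\alpha F^\alpha_\infty$. Formal linearization along the ray $x=ty$ gives
$$
\partial_t^2E+\frac2t\,\partial_tE+\frac{\omega(y)^2}{t}E=0 .
$$
The solutions have amplitude $t^{-3/4}$ and phase $2\omega(y)\sqrt t$. Since $\omega$ is not constant, each $y$-derivative costs a factor $\sqrt t$, and the nonlinear terms are not integrable in time. In a cold plasma at rest, such a growing phase gradient causes wave breaking [4].

We avoid the loss by foliating space-time with level curves of the phase. The foliation is one of the unknowns, and it is chosen so that the leading nonlinear oscillator becomes exactly harmonic. Apart from an explicit linear damping, all other terms are then integrable in time and lose at most one derivative.

Several ingredients are classical. Phase coordinates come from modulation theory [19]. The derivative loss is handled on shrinking complex domains, as in [13, 14, 17]. We also decompose the plasma into cold beams, following [20, 8]; see [1] for a systematic account.

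The beams carry labels $(\alpha,z)\in\mathcal B=\{1,\dots,N\}\times[-1,1]$. We regard $q$ as a function on $\mathcal B$ and write
$$
\langle G\rangle=\sum_\alpha e_\alpha\int_{-1}^1G_{\alpha,z}\,dz .
$$
The densities $n_{\alpha,z}(t,x)$ and velocities $u_{\alpha,z}(t,x)$ of the beams solve
$$
\partial_tn+\partial_x(nu)=0,\quad \partial_tu+u\,\partial_xu=qE,\quad \partial_xE=\langle n\rangle,\quad \partial_tE=-\langle nu\rangle .\tag{B}
$$

Let $\Sigma_\varrho=\{r\in\mathbb C:|\operatorname{Im}r|<\varrho\}$. Fix $M$, large in terms of the charges and masses, and set $\Sigma=\Sigma_{1/M}$.

A *profile* consists of a diffeomorphism $\Lambda$ from $\mathbb R$ onto an open interval $I$, with $\lambda=\Lambda'>0$, and a function $F>0$. We require that $\lambda$ and $F$ extend holomorphically to $\Sigma$ without zeros, that
$$
k=\lambda'/\lambda,\qquad \ell=F'/F\qquad\text{satisfy}\qquad |k|+|\ell|\le M\ \text{ on }\Sigma,\tag{1.1}
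$$
and that on the real line
$$
\lambda+F\le M,\qquad \int\lambda F^{1/2}\,dr\le M,\qquad \lim_{|r|\to\infty}F/\lambda^2=0 .\tag{1.2}
$$

Let $g^\alpha(r,z)$ be continuous on $\Sigma\times\mathbb R$, holomorphic in $r$, and zero for $|z|\ge1$. On $\mathbb R^2$, let it be nonnegative and $C^1$ with bounded derivatives. We call $g$ *$\varepsilon$-admissible* if two conditions hold. First, $|g^\alpha(r,z)|\le P(z)$ for some positive $P\in C[-1,1]$ with $\int P\le M$. Second, on $\Sigma$,
$$
|\langle qg\rangle-1|\le\varepsilon,\qquad |\mathcal E_0|\le\varepsilon,\qquad\text{where}\quad \mathcal E_0(r)=\frac1{\lambda F}\int_{-\infty}^r\lambda F\,\langle g\rangle\,dr' .
$$
Here and below, complex integrals from $-\infty$ run along horizontal lines. The condition on $\langle qg\rangle$ normalizes $F$. The condition on $\mathcal E_0$ expresses near neutrality, and it implies global neutrality.

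### 1.2. Previous Results

The following theorem applies to general data. It is not used in our proofs.

**Theorem 1.1** ([6]). *Consider two species with charges $\pm1$ and neutral, nonnegative data in $C^1_c(\mathbb R^2)$. Then*
$$
\int_0^\infty\|E(t)\|_\infty^3\,dt<\infty\qquad\text{and}\qquad\lim_{t\to\infty}\|E(t)\|_\infty=0 .
$$

The closing remarks of [6] record two unresolved questions: finding a rate of decay, and treating more than two species.

### 1.3. Main Results

For a fixed profile and $\varepsilon>0$, we define two convex classes of data. In both, $g$ is $\varepsilon$-admissible.

The class $\mathcal D_0$ is defined when $\Lambda(r)=r$. It consists of the data $f^\alpha(0,x,v)=F(v)g^\alpha(v,x)$ such that
$$
\iint\Big|\sum_\alpha e_\alpha f^\alpha(0,x,v+i\sigma)\Big|\,dx\,dv\le\varepsilon\qquad\text{for }|\sigma|<1/M .\tag{1.3}
$$

The class $\mathcal D_1$ is defined for every profile. It consists of the expanding data, posed at $t=1$, that vanish for $x\notin I$ and satisfy
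$$
f^\alpha\big(1,\Lambda(r),\Lambda(r)+\varepsilon\lambda(r)z\big)=\frac{F(r)}{\varepsilon\lambda(r)}\,g^\alpha(r,z).
$$

**Theorem 1.2.** *There is $\varepsilon_0(M)>0$ such that, for $\varepsilon\le\varepsilon_0$, every datum in $\mathcal D_0$ or $\mathcal D_1$ launches a unique global classical solution of (VP). It satisfies $\|\rho^\alpha(t)\|_\infty\le Ct^{-1}$, and the limits*
$$
\lim_{t\to\infty}t^{3/4}\|E(t)\|_\infty,\qquad \lim_{t\to\infty}t^{5/4}\|\rho(t)\|_\infty,\qquad \lim_{t\to\infty}t^{1/2}\|E(t)\|_2^2
$$
*exist and are finite.*

*Moreover, each class contains a datum $f_*$ with the following property. For every $f_0$ in the class, and all but finitely many $\sigma\in[0,1]$, the three limits are positive for the datum $(1-\sigma)f_0+\sigma f_*$.*

We deduce this from a full description of the asymptotics.

**Theorem 1.3.** *The solutions of Theorem 1.2 vanish for $x/t\notin I$. There are real-analytic functions $F_\infty^\alpha,\kappa:I\to\mathbb R$ and $\mathcal A:I\to\mathbb C$ such that*
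$$
\sum_\alpha e_\alpha F^\alpha_\infty=0,\qquad \omega^2:=\sum_\alpha e_\alpha q_\alpha F^\alpha_\infty>0,
$$
*and the following statements hold with $\Theta=2\omega(y)\sqrt t+\kappa(y)\log t$.*

*(a) Uniformly in $y\in I$,*
$$
\begin{aligned}
\rho^\alpha(t,ty)&=t^{-1}F^\alpha_\infty(y)+O(t^{-5/4}),\\
E(t,ty)&=t^{-3/4}\operatorname{Re}\big(\mathcal A(y)e^{i\Theta}\big)+O(t^{-1}),\\
\rho(t,ty)&=-2t^{-5/4}\,\omega'(y)\operatorname{Im}\big(\mathcal A(y)e^{i\Theta}\big)+O(t^{-3/2}).
\end{aligned}
$$

*(b) There are functions $u^\alpha(t,y)$ and continuous functions $f^\alpha_\infty$ such that, locally uniformly in $(\zeta,y)\in\mathbb R\times I$,*
$$
u^\alpha(t,y)=y+\frac{q_\alpha}{\omega(y)}\,t^{-1/4}\operatorname{Im}\big(\mathcal A(y)e^{i\Theta}\big)+O(t^{-1/2})
$$
*and*
$$
f^\alpha\big(t,ty,u^\alpha(t,y)-\zeta/t\big)\to f^\alpha_\infty(\zeta,y).
$$

**Remark 1.1.** The class $\mathcal D_0$ requires neither small mass nor a Penrose condition. For two species of charge $\pm1$ and suitable $M$ and $F$, it contains the following globally neutral data, with $\varphi,\varphi_\pm\ge0$ smooth and supported in $[-1,1]$.

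- Data $\varphi(x)\operatorname{sech}(v)\,(1+h^\pm(x,v))$, where $\varphi$ has any size and $h^\pm$ is small and holomorphic in $v$ on a strip.
- Small multiples of $\varphi_\pm(x)\operatorname{sech}(v)$, where $\int\varphi_+=\int\varphi_-$.

**Remark 1.2.** For $\Lambda=\arctan$ and $F=\operatorname{sech}$, the datum $f_*\in\mathcal D_1$ constructed below belongs to $C_c^\infty(\mathbb R^2)$. Hence no rate faster than $t^{-3/4}$ holds in the setting of Theorem 1.1, and the exponent $3$ there cannot be lowered to $4/3$. Linear scattering also fails when $\mathcal A\not\equiv0$, since $x-tv$ then oscillates with amplitude of order $t^{3/4}$ on the support.

**Remark 1.3.** Our proof needs both analyticity and near neutrality. We do not decide whether the upper bound $t^{-3/4}$ holds for all neutral data.

### 1.4. Organization of the paper

In Section 2 we construct global solutions of (B). Section 3 contains the proofs of the two theorems. The expansion of the phase is postponed to Section 4.

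## 2. Lemmas

Unless stated otherwise, the constants $C,c>0$ in this section depend only on $M$, the charges and the masses. Functions on $\mathcal B$ are continuous. We measure velocities in the supremum norm, and densities in the norm $\sup|G|/P$. Thus $\langle\cdot\rangle$ is a bounded functional on densities.

### 2.1. Preliminaries

Write $x=t\Lambda(r)$, and foliate the wedge $\{x/t\in I\}$ by curves $t=t(s,r)$. Set
$$
h=\partial_s\log t,\quad b=\partial_r\log t,\quad u=\Lambda+\lambda w,\quad n=\frac Ft\,\frac G{1-bw},\quad E=\lambda F\mathcal E,\quad J=\frac w{1-bw}.
$$
Then
$$
dx-u\,dt=t\lambda(1-bw)(dr-hJ\,ds).\tag{2.1}
$$
Hence particles move by $dr/ds=hJ$, and $d\log t/ds=h/(1-bw)$ along their paths.

The continuity equation says that the form $n(dx-u\,dt)=\lambda FG(dr-hJ\,ds)$ is closed. The field equations say that $dE=\langle n(dx-u\,dt)\rangle$. Therefore (B) is equivalent to
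$$
\begin{aligned}
G_s&=-(\partial_r+k+\ell)(hGJ),\\
\mathcal E_s&=-h\langle GJ\rangle,\\
(1-bw)w_s&=h\,(qtF\mathcal E-w-kw^2-ww_r),
\end{aligned}\tag{2.2}
$$
together with the constraint
$$
(\partial_r+k+\ell)\mathcal E=\langle G\rangle .\tag{2.3}
$$
The first two equations in (2.2) propagate (2.3).

We will solve (2.2) with a Cauchy-Kovalevskaya lemma whose clock may depend on $r$. Let $K\ge1$ and $0<\varrho\le1$, and let $\mathcal S$ be an interval starting at $0$. Suppose that $\gamma\in C^1(\mathcal S\times\mathbb R)$ is positive, with
$$
\int_{\mathcal S}\gamma\,ds\le K,\qquad |\partial_r\gamma|\le K\gamma .
$$
For complex $r$, we write $\gamma(s,r)=\gamma(s,\operatorname{Re}r)$.

**Lemma 2.1.** *Consider the equation*
$$
U_s=L(s,r)U+\mathcal N_0(s,r,U)+\mathcal N_1(s,r,U)\,U_r,\qquad U(0)=U_0,
$$
*with values in a complex Banach space. Let the data and coefficients be continuous in $s$, and holomorphic for $r\in\Sigma_\varrho$ and $|U|<K^2+2$. Let $\Phi(s,s')$ be the propagator of $L$. Assume*
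$$
|U_0|\le K,\qquad |\Phi(s,s')|\le K\ \ (s'\le s),\qquad |\mathcal N_0|+|\mathcal N_1|\le\mu\gamma .
$$
*If $\mu$ is small in terms of $K$ and $\varrho$, there is a solution on $\mathcal S\times\Sigma_{\varrho/8}$, holomorphic in $r$, with*
$$
|U-\Phi(s,0)U_0|\le C(K,\varrho)\,\mu .
$$
*It depends holomorphically on parameters for which the hypotheses hold uniformly. It is real on the real axis if the problem is.*

*Proof.* Define
$$
d(s,r)=\frac\varrho2-\frac{\varrho}{4K}\int_0^s\gamma\,ds'-|\operatorname{Im}r|,\qquad \|U\|=\sup_{d>0}\big(|U|+d^{1/2}|U_r|\big).\tag{2.4}
$$
Then $d\ge\varrho/8$ on $\Sigma_{\varrho/8}$, and $d$ is $(1+K)$-Lipschitz in $r$. On the disc of radius $d/(2+2K)$ about $r$, both $d$ and $\gamma$ are comparable to their values at $r$.

Suppose that $V$ is holomorphic in $r$ and $|V|\le\gamma d^{-1/2}$. Cauchy's inequality gives $|\partial_r(\Phi V)|\le C\gamma d^{-3/2}$. Since $\gamma=-(4K/\varrho)\,\partial_sd$, integration in time yields
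$$
\Big\|\int_0^s\Phi(s,s')V(s')\,ds'\Big\|\le C .\tag{2.5}
$$

Put $U^0=\Phi(s,0)U_0$. Cauchy's inequality gives $\|U^0\|\le C$. On the ball $\|U-U^0\|\le1$ we have $|U|\le K^2+1$, so the $\mathcal N_i$ have Lipschitz constant $C\mu\gamma$ in $U$. By (2.5), the map
$$
U\mapsto U^0+\int_0^s\Phi\,(\mathcal N_0+\mathcal N_1U_r)\,ds'
$$
sends this ball to within $C\mu$ of $U^0$ and has Lipschitz constant $C\mu$. It is a contraction for small $\mu$. The last two assertions pass from the iterates to their limit. ∎

When applying Lemma 2.1, we write $\mathcal O(\gamma)$ for a function of $(s,r,U)$ that is holomorphic in $(r,U)$ and bounded by $C\gamma$. We write $\mathcal O_1(\gamma)$ for $\mathcal O(\gamma)+\mathcal O(\gamma)U_r$, and likewise for other weights. After a slight reduction of the domain, the total $r$-derivative of an $\mathcal O$ term is an $\mathcal O_1$ term with the same weight.

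The next lemma is a Morse lemma with parameters. Put
$$
\psi=w-\tfrac12bw^2,\qquad \nu=\langle qG\rangle .
$$
For small $\psi$, we view $w$ and $J$ as functions of $(b,\psi)$. Both equal $\psi+O(|\psi|^2)$. Let $D$ denote the derivative with respect to $\psi$ in the direction $q$.

**Lemma 2.2.** *Let $G$ and $b$ range over bounded sets, with $|\nu-1|\le\frac12$. For uniformly small $\psi$ there is a scalar holomorphic function $\Xi(G,b,\psi)$ such that*
$$
\Xi\,D\Xi=\langle GJ\rangle,\qquad \Xi=\nu^{-1/2}\langle G\psi\rangle+O(|\psi|^2),\qquad D\Xi=\nu^{1/2}+O(|\psi|).
$$
*For a small function $\chi$ on $\mathcal B$ and a small scalar $\xi$, there is a unique small $\psi\in\chi+\mathbb Cq$ with $\Xi(G,b,\psi)=\xi$. It is holomorphic in $(G,b,\chi,\xi)$, and*
$$
\psi=q\nu^{-1/2}\xi+O(|\chi|+|\xi|^2).
$$

*Proof.* Let $\mathcal J(\psi)=\langle GJ\rangle$, so that $D\mathcal J=\nu+O(|\psi|)$. By the implicit function theorem, there is a unique small scalar $\phi$ with $\mathcal J(\psi-\phi q)=0$. It satisfies $\phi=\nu^{-1}\langle G\psi\rangle+O(|\psi|^2)$, and uniqueness gives $D\phi=1$. Define
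$$
\Xi=\phi\,\Big(2\int_0^1\vartheta\,(D\mathcal J)(\psi-\vartheta\phi q)\,d\vartheta\Big)^{1/2}.
$$
An integration by parts shows that
$$
\tfrac12\Xi^2=\int_0^\phi\mathcal J(\psi-\phi q+\phi'q)\,d\phi' .
$$
Since $\psi-\phi q$ is constant in the direction $q$, we obtain $\Xi\,D\Xi=\mathcal J$. The two expansions follow from the definition of $\Xi$. A second use of the implicit function theorem gives the last assertion. ∎

### 2.2. Global Solutions of the Beam Equations

In Lemmas 2.3–2.5, the profile need only satisfy (1.1) and
$$
F_*:=1+\sup_{\mathbb R}F<\infty .
$$
At $t=1$ we prescribe holomorphic data on $\Sigma$ that satisfy (2.3) and
$$
|G_0|\le P,\qquad \int P\le M,\qquad |w_0|+|\mathcal E_0|+|\langle qG_0\rangle-1|\le\beta .\tag{2.6}
$$
Complex data are allowed. For lower bounds we use real data and a real point $r$ at which
$$
|\langle G_0w_0\rangle|\le\tfrac14|\mathcal E_0| .\tag{2.7}
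$$

The first step advances each ray by the time $1/F$.

**Lemma 2.3.** *Let $t=1+s/F$ for $0\le s\le1$, and let $\gamma=1+F/(F+s)^2$. If $\beta\le c$, then (2.2) has a solution for $r\in\Sigma_c$, with*
$$
|w|+|\mathcal E|+|G-G_0|\le C\beta,\qquad |hJ|\le C\beta\gamma .
$$
*Under (2.7), at $s=1$ we have $|\mathcal E|+|\langle Gw\rangle|\ge c|\mathcal E_0|-C\beta^{3/2}$.*

*Proof.* In this foliation,
$$
h=\frac1{F+s},\qquad b=-\frac{\ell s}{F+s},\qquad htF=1 .
$$
We restrict to $\Sigma_{1/(10M)}$, where $|\arg F|\le1/10$. There $F+s$, $t$ and $\varpi:=t^{-1}+s$ are comparable in modulus to their values at $\operatorname{Re}r$. Moreover, $b$ and $\varpi$ are bounded, $|h\varpi|\le C\gamma$, and $\int_0^1\gamma\,ds\le2$. The logarithmic $r$-derivatives of $h$, $\varpi$ and $\gamma$ are bounded.

The linear part of the equations for $(w,\mathcal E)$ is
$$
w_s=q\mathcal E-hw,\qquad \mathcal E_s=-h\langle G_0w\rangle .\tag{2.8}
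$$
Set $w=\beta\varpi W$, $\mathcal E=\beta H$ and $G=G_0+\beta^{1/2}\widetilde G$.

For (2.8) we have $(tw)_s=qt\mathcal E$ and $t\varpi=1+st$. Therefore
$$
|W(s)|\le C|W(s')|+C\sup_{[s',s]}|H|,\qquad |H_s|\le C\gamma|W| .
$$
By Grönwall's inequality, the propagator of (2.8) is bounded in the variables $(W,H)$.

The remainder in the equation for $w$ is
$$
\frac w{1-bw}\big[b(q\mathcal E-hw)-h(kw+w_r)\big].
$$
It contributes $\mathcal O_1(\beta\gamma)$ to $W_s$. The remainder in $H_s$ is $\mathcal O(\beta^{1/2}\gamma)$, and $\widetilde G_s=\mathcal O_1(\beta^{1/2}\gamma)$.

Lemma 2.1 now applies with $\mu=C\beta^{1/2}$. It gives the upper bounds, and it shows that $(w,\mathcal E)$ differs from the solution of (2.8) by at most $C\beta^{3/2}$.

It remains to bound the solution of (2.8) from below. Put $j=\langle G_0w\rangle$ and $\nu_0=\langle qG_0\rangle\in(0,2]$. Then $(tj)_s=\nu_0t\mathcal E$ and $\mathcal E_s=-hj$, so
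$$
|\mathcal E_s|\le\frac ht\,|j(0)|+\sup_{[0,s]}|\mathcal E| .
$$
Since $\int_0^1h/t\,ds\le1$, condition (2.7) gives
$$
|\mathcal E-\mathcal E_0|\le\tfrac14|\mathcal E_0|+\tfrac14\sup_{[0,1/4]}|\mathcal E|\qquad\text{on }[0,\tfrac14].
$$
Hence $|\mathcal E(1/4)|\ge|\mathcal E_0|/3$. On $[\frac14,1]$, the linear system for $(\mathcal E,j)$ has bounded coefficients, and the lower bound follows. ∎

We continue from the curve $t=1+1/F$, and we restart $s$ at zero. Write
$$
\Omega=2\sqrt{Ft},\qquad \eta=\tfrac12\Omega\,\mathcal E .
$$
The last equation of (2.2) becomes
$$
\psi_s=q\,\Omega_s\eta-h\psi+Q,\qquad Q=-h\big((k+\tfrac b2)w^2+ww_r\big)-\tfrac12h_rw^2 .\tag{2.9}
$$
Let $\psi$ be the function of $(G,b,\chi,\xi)$ provided by Lemma 2.2. We determine the solution and the foliation together from
$$
\begin{gathered}
\Omega_s=1/D\Xi,\qquad h=2\Omega_s/\Omega,\qquad b_s=h_r,\qquad G_s=-(\partial_r+k+\ell)(hGJ),\\
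\chi_s=-h\chi+Q,\qquad \xi_s=\eta-h\xi+R,\qquad \eta_s=-\xi+\tfrac12h\eta,
\end{gathered}\tag{2.10}
$$
where
$$
R=\Xi_\psi[Q]+\Xi_G[G_s]+\Xi_b\,h_r+h\big(\xi-\Xi_\psi[\psi]\big).
$$
At $s=0$, the values of $G$, $b$, $w$ and $\mathcal E$ come from Lemma 2.3. We also set $\chi=\psi$, $\xi=\Xi(G,b,\psi)$ and $\Omega=\Omega_0:=2\sqrt{1+F}$.

A solution of (2.10) solves (2.2). Indeed, $b=\partial_r\log t$, since this identity holds initially and $b_s=h_r$. The equation for $\eta$ is the equation for $\mathcal E$, because $h\langle GJ\rangle=h\,\xi\,D\Xi=2\xi/\Omega$. Finally, consider the difference between the two sides of (2.9). It is a multiple of $q$ by the equation for $\chi$, and $\Xi_\psi$ annihilates it by the equation for $\xi$. As $D\Xi\ne0$, it vanishes.

**Lemma 2.4.** *There is $\delta_0(M)>0$ such that, if $\delta:=\beta F_*^{3/4}\le\delta_0$, then (2.10) has a solution for all $s\ge0$ and $r\in\Sigma_c$. With $\tau=s+\Omega_0$, the functions $G$ and $b$ are bounded, $|\nu-1|\le\frac12$, $c\le|\Omega/\tau|\le C$, and*
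$$
\xi,\eta,\chi,w=O(\delta\tau^{-1/2}),\qquad G_s=O(\delta\tau^{-3/2}),\qquad Q,R=O(\delta^2\tau^{-2}).
$$
*If (2.7) holds and $F_*\le1+M$, then at that point*
$$
\liminf_{s\to\infty}s^{1/2}(|\xi|+|\eta|)\ge c|\mathcal E_0|-C\beta^{3/2}.\tag{2.11}
$$

*Proof.* **Step 1:** Normalization.

Note that $|\tau|$ is comparable to $s+|\Omega_0|$ and that $|\Omega_0'|\le C|\Omega_0|$. Introduce $U=(X,Y,Z,\widetilde G,\Gamma,\tilde b)$ through
$$
\begin{gathered}
(\xi,\eta,\chi)=\delta\tau^{-1/2}(X,Y,Z),\qquad G=G|_{s=0}+\delta^{1/2}\widetilde G,\\
\Omega=\nu^{-1/2}\tau+\delta^{1/2}\tau^{3/4}\Gamma,\qquad b=2\Omega_0'/\tau-\ell+\tilde b .
\end{gathered}
$$
We have $|\Omega_0|\le CF_*^{1/2}$. Lemma 2.3 and the definition of $\delta$ therefore show that $X$, $Y$ and $Z$ are initially bounded. Initially we also have $\widetilde G=\tilde b=0$ and
$$
\Gamma=\delta^{-1/2}\Omega_0^{1/4}(1-\nu^{-1/2})=O(\delta^{1/2}).
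$$

**Step 2:** Size of the nonlinear terms.

Let $U$ lie in a fixed ball, and let $\delta$ be small. By Lemma 2.2, the functions $\psi$, $w$, $J$ and $\Omega_s-\nu^{-1/2}$ are $\mathcal O(\delta\tau^{-1/2})$. Consequently,
$$
h=\frac2\tau+\mathcal O(\delta^{1/2}\tau^{-5/4}),\qquad h_r=\mathcal O_1(\tau^{-1}),\qquad G_s=\mathcal O_1(\delta\tau^{-3/2}).
$$
The expansion of $\Xi$ gives $\Xi_G=O(|\psi|)$. It also shows that $\Xi_b$ and $\Xi-\Xi_\psi[\psi]$ are $O(|\psi|^2)$. Hence $Q$ and $R$ are $\mathcal O_1(\delta^2\tau^{-2})$.

The equations for $\Omega$ and $b$ read
$$
\begin{aligned}
\Gamma_s+\frac3{4\tau}\Gamma&=\delta^{-1/2}\tau^{-3/4}\Big(\frac1{D\Xi}-\nu^{-1/2}+\frac\tau2\,\nu^{-3/2}\langle qG_s\rangle\Big),\\
\tilde b_s&=\partial_r\Big(h-\frac2\tau\Big).
\end{aligned}
$$
Thus, up to terms that are all $\mathcal O_1(\delta^{1/2}\tau^{-5/4})$, system (2.10) is
$$
\begin{gathered}
X_s=Y-\frac3{2\tau}X,\qquad Y_s=-X+\frac3{2\tau}Y,\\
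Z_s=-\frac3{2\tau}Z,\qquad \Gamma_s=-\frac3{4\tau}\Gamma,\qquad \widetilde G_s=0,\qquad \tilde b_s=0 .
\end{gathered}\tag{2.12}
$$

**Step 3:** The linear flow.

With $\widetilde X=X-\frac3{2\tau}Y$, the first line of (2.12) becomes
$$
Y_s=-\widetilde X,\qquad \widetilde X_s=\Big(1-\frac3{4\tau^2}\Big)Y .\tag{2.13}
$$
This is an integrable perturbation of a rotation. Its propagator and the inverse of that propagator are therefore uniformly bounded. The other components of (2.12) have bounded forward propagators.

We apply Lemma 2.1 with $\gamma=\tau^{-5/4}$ and $\mu=C\delta^{1/2}$. This gives existence, and the stated bounds follow on a smaller strip.

For real $r$, the same lemma gives
$$
|X|+|Y|\ge c\,(|X|+|Y|)|_{s=0}-C\delta^{1/2}.
$$
At $s=0$ we have $|\eta|\ge|\mathcal E|$ and $|\xi|\ge\frac12|\langle Gw\rangle|-C\beta^2$. If $F_*\le1+M$, then $\delta\le C\beta$, and (2.11) follows from Lemma 2.3. ∎

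In the next lemma, constants may also depend on $F_*$.

**Lemma 2.5.** *On a strip, there are bounded holomorphic functions $G_\infty,a_1,a_2,\kappa,c_0$ with the following properties. With $\nu_\infty=\langle qG_\infty\rangle$, uniformly for $s\ge1$,*
$$
\begin{gathered}
G=G_\infty+O(s^{-1/2}),\qquad b=-\partial_r\log(F\nu_\infty)+O(s^{-1/2}),\qquad w=q\nu_\infty^{-1/2}\xi+O(s^{-1}),\\
\eta=s^{-1/2}(a_1\cos s+a_2\sin s)+O(s^{-1}),\qquad \xi=s^{-1/2}(a_1\sin s-a_2\cos s)+O(s^{-1}),
\end{gathered}
$$
*and*
$$
\nu_\infty^{1/2}\,\Omega=s-2\kappa\log s-c_0+O(s^{-1/2}).\tag{2.14}
$$
*These functions depend holomorphically on parameters in the data. For real data they are real on the real axis.*

*Proof.* See Section 4. ∎

### 2.3. The Initial Layer

For data in $\mathcal D_0$, the beam $(\alpha,z)$ consists of the particles of species $\alpha$ that start at $x=z$. If $g$ is supported in $|z|\le\theta\le1$, we keep only those labels. The previous lemmas are unaffected by this restriction.

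**Lemma 2.6.** *Let $T\ge1$, and let $\varepsilon$ be small in terms of $M$ and $T$. Then these beams solve (B) on $(0,T]$. For $\theta\le t\le T$, the functions $G=tn/F$, $w=u-r$ and $\mathcal E=E/F$ of $r=x/t$ are holomorphic on $\Sigma_{1/(8M)}$, and*
$$
|w|+|G-g|+|\mathcal E-\mathcal E_0|\le C\theta/t+C_T\,\varepsilon t .\tag{2.15}
$$

*Proof.* On each beam, use the coordinate $y=(x-z)/t$. Write
$$
n=t^{-1}F(y)\widehat G,\qquad u=y+tW,\qquad \mathcal M_{\alpha,z}(y)=\int_{-\infty}^yF(v)g^\alpha(v,z)\,dv .
$$
Then $n(dx-u\,dt)=F\widehat G(dy-W\,dt)$. System (B) follows from
$$
\begin{gathered}
S=-\int_0^t\widehat GW\,dt',\qquad \widehat G=g+(\partial_y+\ell)S,\\
E(t,x)=\sum_\alpha e_\alpha\int(\mathcal M+FS)_{\alpha,z'}\Big(t,\frac{x-z'}t\Big)\,dz',\\
W(t,y)=t^{-2}\int_0^t\big[t'qE(t',z+t'y)-t'^2\,WW_y(t',y)\big]\,dt' .
\end{gathered}
$$

We solve for $U=(W,\widehat G-g)$ in the norm (2.4), with $\gamma=1$, $K=T$ and $\varrho=1/M$. Real translations of $y$ preserve this norm. By (1.3), the contribution of $\mathcal M$ to $W$ has norm at most $C\varepsilon$. By (2.5), the equations take the form
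$$
U=U^0+\mathcal LU+\mathcal Q(U,U),\qquad \|U^0\|\le C\varepsilon,
$$
where $\mathcal L$ is bounded and linear, and $\mathcal Q$ is bounded and bilinear.

The operator $\mathcal L$ acts only on $W$. Let $\|\cdot\|_t$ denote the norm over times up to $t$. The $W$-component $\mathcal K$ of $\mathcal L$ contains no derivative, and
$$
\|\mathcal KW\|_t\le C\int_0^t\|W\|_{t'}\,dt' .
$$
Hence $1-\mathcal K$ is invertible by a Neumann series, and so is $1-\mathcal L$. For small $\varepsilon$, a contraction argument gives a solution with $\|U\|\le C_T\varepsilon$.

On $\Sigma_{1/(8M)}$, the equations now give
$$
|S|+|\widehat G-g|+|tW|\le C_T\varepsilon t .
$$
Substitute $y=r-z/t$, and note that $\langle\mathcal M(r)\rangle=F\mathcal E_0$. The shift by $z/t$ produces relative errors of size $C\theta/t$, by (1.1) and Cauchy's inequality. This proves (2.15). ∎

## 3. Proofs of Theorems 1.2 and 1.3

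*Proof of Theorem 1.3 and of global existence.*

**Step 1:** Global beams.

For a datum in $\mathcal D_1$, take $G_0=g$ and $w_0=\varepsilon z$. Then (2.6) holds with $\beta=3\varepsilon$, and Lemmas 2.3–2.5 apply for small $\varepsilon$.

For a datum in $\mathcal D_0$, we use Lemma 2.6 and the scaling
$$
f^\alpha(t,x,v)\mapsto t_1^2f^\alpha(t_1t,t_1x,v).\tag{3.1}
$$
It moves the time $t_1$ to $1$, replaces $F$ by $t_1F$, and leaves $G$, $w$ and $\mathcal E$ unchanged. Take $t_1=T$. By (2.15), condition (2.6) holds with
$$
\beta=C/T+C_T\varepsilon,\qquad F_*\le1+MT,
$$
after we enlarge $M$ and $P$ by a factor independent of $T$. Hence
$$
\delta\le CT^{-1/4}+C_T\varepsilon .
$$
We choose first $T$ large and then $\varepsilon$ small, so that $\delta\le\delta_0$. The form of the conclusions is invariant under (3.1), so we work with the rescaled solution.

**Step 2:** Passage to (VP).

For real data, $h>0$ and $1-bw$ is close to $1$. The two foliations cover $\{t\ge1,\ x/t\in I\}$, and $n$, $u$ and $E$ are continuous across their common curve. In both foliations,
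$$
|hJ|+|\partial_r(hJ)|\le C\delta\gamma .\tag{3.2}
$$
The beam paths are therefore global and move only a bounded distance in $r$.

We have $|E|\le C\lambda F$ and $|\partial_xE|\le CF/t$. Extending $E$ by zero outside the wedge thus keeps $E$ and $\partial_xE$ continuous and bounded. In the initial layer,
$$
\int n_{\alpha,z}(t,x)\,dz=\int F(y)\,\widehat G_{\alpha,x-ty}(t,y)\,dy,
$$
so the same regularity holds down to $t=0$.

Let $f^\alpha$ solve the linear Vlasov equation with this field. The beam paths are its characteristics. Hence $f^\alpha$ and $\int n_{\alpha,z}\,\delta(v-u_{\alpha,z})\,dz$ are push-forwards of the same initial measure by the same flow, and they coincide. It follows that $\rho^\alpha=\int n_{\alpha,z}\,dz$, and that $f^\alpha$ solves (VP).

For uniqueness, suppose that the spatial characteristics of a second solution stay within $\Delta(t)$ of ours. The two fields then differ by at most $2\Delta(t)\sum_\alpha|e_\alpha|\,\|\rho^\alpha\|_\infty$. Grönwall's inequality gives $\Delta=0$.

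**Step 3:** The profiles.

With $y=\Lambda(r)$, define
$$
F^\alpha_\infty=F\int (G_\infty)_{\alpha,z}\,dz,\qquad\text{so that}\qquad \omega^2=F\nu_\infty .
$$
By (2.3) and $\mathcal E=2\eta/\Omega$, we have $\langle G\rangle=O(s^{-3/2})$. Thus $\sum_\alpha e_\alpha F^\alpha_\infty=0$.

Consider first the region $s\ge1$ of the second foliation, where $s$ is comparable to $\sqrt{Ft}$. Since $\nu_\infty^{1/2}\Omega=2\omega\sqrt t$, formula (2.14) gives
$$
s=\Theta+\theta_0+O(s^{-1/2}),\qquad \theta_0=c_0+2\kappa\log(2\omega).
$$
Set
$$
\mathcal A=\lambda F^{1/2}(2\omega)^{-1/2}(a_1-ia_2)\,e^{i\theta_0}.\tag{3.3}
$$
Lemma 2.5 then yields
$$
\lambda F^{1/2}(\eta+i\xi)=t^{-1/4}\mathcal Ae^{i\Theta}+O(\lambda t^{-1/2}).\tag{3.4}
$$

Next, note that $(1-bw)^{-1}=1+bJ$, that $\langle GJ\rangle=\xi\,D\Xi$, and that $b=-2\lambda\omega'(y)/\omega+O(s^{-1/2})$. We obtain
$$
\begin{aligned}
t\rho^\alpha&=F^\alpha_\infty+O(Fs^{-1/2}),\\
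E&=t^{-1/2}\lambda F^{1/2}\eta,\\
t\rho&=F\big(\langle G\rangle+b\,\xi\,D\Xi\big)=-2\omega'\lambda F^{1/2}\xi+O(F/s),\\
u-y&=q\,\omega^{-1}\lambda F^{1/2}\xi+O(\lambda/s).
\end{aligned}
$$
Together with (3.4) and $\lambda|\omega'|\le CF^{1/2}$, these formulas prove (a) in this region. They also give the expansion in (b), with $u^\alpha(t,y)=u_{\alpha,0}(t,ty)$.

In the rest of the wedge we have $Ft\le C$. There $|E|\le C\lambda F$ and $\rho^\alpha\le CF/t$. Everywhere,
$$
F^\alpha_\infty\le CF,\qquad |\mathcal A|\le C\lambda F^{1/4},\qquad |\omega'\mathcal A|\le CF^{3/4}.
$$
So in this region both the quantities in (a) and their leading terms are bounded by the stated errors. This completes (a). We have also shown that, throughout the wedge,
$$
|E(t,t\Lambda(r))|\le C\lambda F^{1/4}t^{-3/4}.\tag{3.5}
$$

**Step 4:** Scattering.

Fix $\alpha$, and label the particles of beam $z$ by their initial value $p$ of $r$. In $\mathcal D_0$, this is their initial velocity. Let $r(s,p,z)$ be the path of a particle, and let $\mathcal X(t,p,z)$ be its position.

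By (3.2), both $r$ and $\partial_pr$ converge uniformly as $s\to\infty$. For each $z$, the limit of $r$ is an increasing diffeomorphism of $\mathbb R$. Since $f^\alpha$ is constant along paths, $f^\alpha(t,ty,u_{\alpha,z}(t,ty))$ converges locally uniformly in $(y,z)$.

By (2.1),
$$
\partial_p\mathcal X=t\lambda(1-bw)\,\partial_pr\neq0 .
$$
The characteristic flow is $C^1$, so $u_{\alpha,z}$ is $C^1$ in $z$. The Jacobian of the map from $(p,z)$ to phase space equals $\partial_p\mathcal X\,\partial_zu$. By Liouville's theorem it is constant in time, and it is nonzero initially. Hence $t\,\partial_zu_{\alpha,z}(t,ty)$ converges locally uniformly to a continuous function without zeros.

It follows that the map
$$
z\mapsto\zeta=t\,(u_{\alpha,0}-u_{\alpha,z})(t,ty)
$$
converges in $C^1[-1,1]$ to a diffeomorphism onto its image. The distribution vanishes at $z=\pm1$ and outside the range of this map. Inverting the map proves (b). ∎

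*Proof of Theorem 1.2.*

**Step 1:** The three limits.

The bound on $\rho^\alpha$ follows from Theorem 1.3(a). The function $\omega$ is positive and analytic on $I$, and it tends to zero at the ends of $I$. Thus $\omega'$ vanishes only on a discrete set. On any interval where $\omega'\ne0$, the range of $\Theta$ has length tending to infinity.

The first two limits are therefore $\sup|\mathcal A|$ and $2\sup|\omega'\mathcal A|$. By (3.5), (1.2) and the Riemann-Lebesgue lemma, the third is $\frac12\int_I|\mathcal A|^2\,dy$. All three are positive exactly when $\mathcal A\not\equiv0$.

**Step 2:** Construction of $f_*$.

Choose two species with $e_1>0>e_2$, and let the other species vanish. Put $g^\alpha=c_\alpha(r)\varphi(z)$, where $\varphi\in C_c^\infty(-\theta,\theta)$ is even, nonnegative and of unit mass. Define $c_1$ and $c_2$ by
$$
e_1c_1+e_2c_2=c_*\varepsilon\,(k+\ell),\qquad e_1q_1c_1+e_2q_2c_2=1 .
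$$
At $\varepsilon=0$ we have $e_1c_1=-e_2c_2=(q_1-q_2)^{-1}$. Hence $c_1$ and $c_2$ are positive on $\mathbb R$ for small $\varepsilon$. Moreover, $\mathcal E_0\equiv c_*\varepsilon$. If $c_*=c_*(M)\in(0,\frac12]$ is small, the datum belongs to the given class for every $\theta\le1$.

In $\mathcal D_1$, evenness gives $\langle G_0w_0\rangle=0$. So (2.7) holds with $\beta=3\varepsilon$.

In $\mathcal D_0$, apply Lemma 2.6 with $T=1$, and use (3.1) with $t_1=\theta^{1/2}$. The right side of (2.15) is then $O(\theta^{1/2})$. If $\theta$ is small in terms of $\varepsilon$, then (2.6) and (2.7) hold with $\beta=\varepsilon$, with $F_*\le1+M$, and with initial field at least $c_*\varepsilon/2$.

In both cases, the right side of (2.11) is at least $c\varepsilon-C\varepsilon^{3/2}>0$. Therefore $\mathcal A\not\equiv0$ for $f_*$. By Theorem 1.3(a), this is a property of the field itself, so it does not depend on the choice of $t_1$.

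**Step 3:** Density.

Consider $(1-\sigma)f_0+\sigma f_*$ for complex $\sigma$ near $[0,1]$. These data obey the bounds used in Section 2, with $M$ and $\varepsilon$ enlarged by a fixed factor and with a common majorant $P$. We take $\varepsilon_0$ small enough for these enlarged constants.

Each fixed point in Section 2 is then holomorphic in $\sigma$, and so are $a_1(r)$ and $a_2(r)$. By Step 2 and (3.3), one of them is nonzero at $\sigma=1$ for some real $r$. That function has only finitely many zeros in $[0,1]$. At every other $\sigma\in[0,1]$ we have $\mathcal A\not\equiv0$. ∎

## 4. Expansion of the Phase

We now prove Lemma 2.5. All estimates hold for $s\ge1$ and are uniform on a strip. We shrink the strip finitely many times, so the estimates may be differentiated in $r$. The symbol $\mathcal T$ denotes any trigonometric polynomial in $s$ whose coefficients are bounded and holomorphic in $r$.

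**Step 1:** Leading terms.

By Lemma 2.4, $G=G_\infty+O(s^{-1/2})$. Lemma 2.2 then gives $\Omega_s=\nu_\infty^{-1/2}+O(s^{-1/2})$. Therefore
$$
\Omega=\nu_\infty^{-1/2}s+O(s^{1/2}),\qquad h=\frac2s+O(s^{-3/2}),\qquad b_s=h_r=O(s^{-3/2}).
$$
The formula for $b=2\Omega_r/\Omega-\ell$ follows.

The pair $s^{1/2}(\xi,\eta)$ satisfies the first line of (2.12), with $\tau$ replaced by $s$, up to an error $O(s^{-3/2})$. The substitution leading to (2.13) turns this system into a rotation with a source of size $O(s^{-3/2})$. Variation of constants gives the formulas for $\xi$ and $\eta$.

**Step 2:** The drift $\chi$.

We have
$$
(s^2\chi)_s=s^2\big[(2/s-h)\chi+Q\big]=O(1),
$$
so $\chi=O(s^{-1})$. Lemma 2.2 now gives the formula for $w$.

Inserting that formula into $Q$, we find $(s^2\chi)_s=\mathcal T+O(s^{-1/2})$. Hence, for some bounded holomorphic $\chi_1$,
$$
\chi=\chi_1(r)\,s^{-1}+O(s^{-3/2}).
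$$

**Step 3:** Averaging.

Let $H(G,b,\chi,\xi)$ be bounded and holomorphic, and suppose that it vanishes when $\chi=\xi=0$. Taylor's formula and the previous steps give, along the solution,
$$
H=H_1(G,b)\,\xi+s^{-1}\mathcal T+O(s^{-3/2}).
$$
Since $\partial_sH_1=O(s^{-3/2})$, the last equation of (2.10) gives
$$
H_1\xi=-\partial_s(H_1\eta)+O(s^{-3/2}).
$$
Separating the mean of $\mathcal T$ from its oscillating part, we conclude that
$$
H=\overline H(r)\,s^{-1}+\partial_s\mathcal R,\qquad \mathcal R=O(s^{-1/2}),\tag{4.1}
$$
for some bounded holomorphic $\overline H$.

**Step 4:** The phase.

First apply (4.1) to $H=GJ/D\Xi$, for which $hGJ=2H/\Omega$. An integration by parts gives
$$
\int_s^\infty hGJ\,ds'=2\nu_\infty^{1/2}\,\overline H\,s^{-1}+O(s^{-3/2}).
$$
The equation for $G$ then shows that $G=G_\infty+G_1s^{-1}+O(s^{-3/2})$. Consequently,
$$
\nu^{-1/2}=\nu_\infty^{-1/2}+\nu_1s^{-1}+O(s^{-3/2}),
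$$
where $G_1$ and $\nu_1$ are bounded holomorphic functions of $r$.

Next apply (4.1) to $H=1/D\Xi-\nu^{-1/2}$. Integrating $\Omega_s=\nu^{-1/2}+H$ yields (2.14).

Every function constructed above is a uniform limit of expressions that are holomorphic in the parameters and real for real data. This completes the proof of Lemma 2.5. ∎

## References

[1] Baradat, A., Ertzbischoff, L., and Han-Kwan, D., Multiphasic formulation of Vlasov equations and applications. arXiv:2609.12659.

[2] Bardos, C. and Degond, P., Global existence for the Vlasov-Poisson equation in 3 space variables with small initial data. Ann. Inst. H. Poincaré Anal. Non Linéaire **1985**, 2: 101–118.

[3] Batt, J., Kunze, M., and Rein, G., On the asymptotic behavior of a one-dimensional, monocharged plasma and a rescaling method. Adv. Differential Equations **1998**, 3: 271–292.

[4] Dawson, J., Nonlinear electron oscillations in a cold plasma. Phys. Rev. **1959**, 113: 383–387.

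[5] Fajman, D. and Urban, L., Landau damping on expanding backgrounds. arXiv:2604.14911.

[6] Glassey, R., Pankavich, S., and Schaeffer, J., Decay in time for a one-dimensional two-component plasma. Math. Methods Appl. Sci. **2008**, 31: 2115–2132.

[7] Glassey, R., Pankavich, S., and Schaeffer, J., Time decay for solutions to one-dimensional two component plasma equations. Quart. Appl. Math. **2010**, 68: 135–141.

[8] Grenier, E., Oscillations in quasineutral plasmas. Comm. Partial Differential Equations **1996**, 21: 363–394.

[9] Huang, W., Asymptotic behavior of the one-dimensional Vlasov-Poisson system with a repulsive harmonic potential. arXiv:2610.02551.

[10] Iacobelli, M., Rossi, S., and Widmayer, K., On the stability of vacuum in the screened Vlasov-Poisson equation. arXiv:2410.17978.

[11] Ionescu, A., Pausader, B., Wang, X., and Widmayer, K., On the asymptotic behavior of solutions to the Vlasov-Poisson system. Int. Math. Res. Not. **2022**: 8865–8889.

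[12] Mattingly, G., Pankavich, S., and Ben-Artzi, J., Arbitrary polynomial decay rates of neutral, collisionless plasmas. arXiv:2502.02678.

[13] Nirenberg, L., An abstract form of the nonlinear Cauchy-Kowalewski theorem. J. Differential Geom. **1972**, 6: 561–576.

[14] Nishida, T., A note on a theorem of Nirenberg. J. Differential Geom. **1977**, 12: 629–633.

[15] Pankavich, S., Asymptotic dynamics of dispersive, collisionless plasmas. Comm. Math. Phys. **2022**, 391: 455–493.

[16] Schaeffer, J., Large-time behavior of a one-dimensional monocharged plasma. Differential Integral Equations **2007**, 20: 277–292.

[17] Walter, W., An elementary proof of the Cauchy-Kowalevsky theorem. Amer. Math. Monthly **1985**, 92: 115–126.

[18] Wei, D., Nonlinear stability of the one dimensional screened Vlasov Poisson equation. arXiv:2411.13798.

[19] Whitham, G., Linear and Nonlinear Waves. Wiley **1974**.

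[20] Zakharov, V., Benney equations and quasiclassical approximation in the method of the inverse problem. Funct. Anal. Appl. **1980**, 14: 89–98.
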